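\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of a local $Tb$ theorem]{A short proof of the local $Tb$ theorem for square functions with general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacey and Martikainen proved that local $L^2$ testing conditions imply the $L^2(\mu)$ boundedness of a square function, even when $\mu$ is not doubling. We give a short, self-contained proof of their theorem. It rests on one estimate, which compares $\theta_t f$ with $\theta_t 1$ times a dyadic average of $f$, away from the boundaries of the dyadic cubes. This estimate is applied once to $f$ and once to the test functions. Only ordinary martingale differences and one generation of stopping cubes are needed.
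\end{abstract}

\maketitle

\section{Introduction}

Fix $m,\alpha>0$, and let $\mu$ be a Borel measure on $\R^n$ with $\mu(B(x,r))\lesssim r^m$ for all $x\in\R^n$ and $r>0$. For $t>0$ put
\[
k_t(x,y)=\frac{t^\alpha}{(t+|x-y|)^{m+\alpha}},\qquad
\theta_tf(x)=\int_{\R^n}s_t(x,y)f(y)\,d\mu(y),
\]
where $s_t(x,y)$ is a Borel function of $(t,x,y)$ such that
\begin{equation}\label{eq:size}
|s_t(x,y)|\lesssim k_t(x,y)
\end{equation}
and
\begin{equation}\label{eq:hol}
|s_t(x,y)-s_t(x,z)|\lesssim\Big(\frac{|y-z|}{t}\Big)^{\alpha}k_t(x,y)
\qquad\text{if }|y-z|<t/2.
\end{equation}
The kernels may be discontinuous in $x$. The associated vertical square function is
\[
Vf(x)=\Big(\int_0^\infty|\theta_tf(x)|^2\,\frac{dt}{t}\Big)^{1/2}.
\]
The purpose of this paper is to give a simple proof of the following result of Lacey and Martikainen \cite{LM}.

\begin{thm}\label{thm:main}
Suppose that there is a constant $A\ge1$ such that every cube $Q\subset\R^n$ of positive measure has a test function $b_Q$ with these properties:
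\begin{enumerate}
\item $b_Q$ is supported in $Q$;
\item $\int_Qb_Q\,d\mu=\mu(Q)$;
\item $\int_{\R^n}|b_Q|^2\,d\mu\le A\mu(Q)$;
\item $\int_0^{\ell(Q)}\int_Q|\theta_tb_Q|^2\,d\mu\,\frac{dt}{t}\le A\mu(Q)$.
\end{enumerate}
Then $\|Vf\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\mu)}$ for all $f\in L^2(\mu)$.
\end{thm}

The same bound follows for the conical square function, whose $L^2(\mu)$ norm is dominated by that of $Vf$ by Fubini's theorem and the growth of $\mu$.

Local $Tb$ theorems go back to Christ \cite{Ch}, and to Nazarov, Treil and Volberg \cite{NTVa} for non-doubling measures. For Lebesgue measure, Theorem \ref{thm:main} comes out of the solution of the Kato problem \cite{AHLMT} and is stated explicitly by Auscher \cite{A} and Hofmann \cite{Ho}. The proof there is short. Following Coifman and Meyer \cite{CM}, one replaces $\theta_tf$ by $\theta_t1$ times an average of $f$. As in Semmes \cite{Se} and Auscher--Tchamitchian \cite{AT}, the same replacement is made for the test functions. A stopping time argument then gives a Carleson estimate for $\theta_t1$.

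The non-doubling theory took a different course. Martikainen and Mourgoglou \cite{MM} proved a global $Tb$ theorem by averaging over good Whitney regions, and with Orponen \cite{MMO} a local one with scale invariant hypotheses. The proof of Theorem \ref{thm:main} in \cite{LM} expands $f$ in martingale differences twisted by the functions $b_Q$. These are built on a stopping tree with three stopping conditions, one of which depends on $f$. A square function inequality is proved for them, and the pairs of cubes are then estimated in four cases.

Later work has weakened the testing conditions, in directions that we do not pursue. The $L^q$ theorem of \cite{MM2} combines a $T1$ theorem with twisted martingale transforms. Martikainen, Mourgoglou and Vuorinen \cite{MMV} avoid such transforms by using a change of measure, a big pieces $Tb$ theorem and Tolsa's good lambda method; they also assume H\"older continuity in $x$.

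We show that the short Lebesgue measure argument works for general measures once it is restricted to a suitable set $G\subset\R^{n+1}_+$. This set consists of the points $(x,t)$ for which $x$ is far from the boundaries of the dyadic cubes of side length at least $t$. On $G$ the Coifman--Meyer replacement is valid for every $L^2(\mu)$ function (Proposition \ref{prop:main}), so it is valid for $b_Q$. We then prove the Carleson estimate only for the part of $\theta_t1$ that lives on $G$, and only for cubes of the grid that defines $G$. Finally, every point belongs to $G$ for at least half of the translates of the grid. The main difficulty in \cite{LM} is that $|b_Q|^2$ may have a large average on a stopping cube. It does not arise here, since we never estimate $|b_Q|^2$ on a subcube of $Q$.

The set $G$ is a pointwise version of the good cubes of Nazarov, Treil and Volberg \cite{NTV}. The averaging is a simplified form of that in \cite{MM}, which in turn draws on Hyt\"onen \cite{Hy}. An estimate like Proposition \ref{prop:main} is implicit in the case $b=1$ of \cite{MM}, and the stopping argument in Lemma \ref{lem:car} is the one from the Kato problem (see \cite[Section 7.2]{A}). What we add is the observation that these two suffice for the local theorem, together with a direct proof of Proposition \ref{prop:main} that treats a whole generation of cubes at once. The only outside facts used for Theorem \ref{thm:main} are the orthogonal martingale expansion in $L^2$ and Doob's maximal inequality.

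Hypothesis (1) is never used. The proof also covers the extension to upper doubling measures announced in \cite{LM}; see Remark \ref{rem:upper}.

\subsection*{Notation}
Implicit constants depend only on $n$, $m$, $\alpha$, $A$ and the constants in the growth and kernel conditions. Cubes are half-open, with sides parallel to the axes. We write:
\begin{itemize}
\item $\ell(Q)$ for the side length of $Q$ and $c_Q$ for its centre;
\item $W_Q=Q\times(\ell(Q)/2,\ell(Q)]$;
\item $\langle f\rangle_Q=\mu(Q)^{-1}\int_Qf\,d\mu$, taken to be $0$ if $\mu(Q)=0$;
\item $\|f\|=\|f\|_{L^2(\mu)}$;
\item $K_rg(x)=\int k_r(x,y)|g(y)|\,d\mu(y)$.
\end{itemize}

\section{Reduction to good points}

\subsection*{Translated grids}
Fix an integer $N\ge1$. For $w\in[0,2^N)^n$ and integers $i\le N$ let
\[
\D_i=\{w+2^i(v+[0,1)^n):v\in\Z^n\},\qquad \D=\bigcup_{i\le N}\D_i,
\]
and let $Q_i(x)$ be the cube of $\D_i$ that contains $x$. Set $\eps=1/(14n)$.

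\begin{defn}
The good set $G=G(w)$ consists of the points $(x,t)\in\R^n\times(2^{-N},2^N]$ such that
\[
\dist(x,\partial Q_i(x))\ge\eps\sqrt{2^it}\qquad\text{whenever }t\le2^i\le2^N.
\]
\end{defn}

The sets $W_R\cap G$, $R\in\D$, form a partition of $G$.

\subsection*{An averaging inequality}
Choose $w$ uniformly at random in $[0,2^N)^n$, and fix $(x,t)\in\R^n\times(2^{-N},2^N]$. For each $i\le N$ the point $x-w$ is uniformly distributed modulo $2^i\Z^n$. Hence $\dist(x,\partial Q_i(x))<\rho$ with probability at most $2n\rho2^{-i}$, and
\[
\mathbb{P}\big((x,t)\notin G(w)\big)\le2n\eps\sum_{i:\,2^i\ge t}\sqrt{t/2^i}
\le\frac{2n\eps}{1-2^{-1/2}}<\frac12.
\]
By Fubini's theorem,
\[
\int_{2^{-N}}^{2^N}\int_{\R^n}|\theta_tf|^2\,d\mu\,\frac{dt}{t}
\le2\,\mathbb{E}_w\iint_{G(w)}|\theta_tf|^2\,d\mu\,\frac{dt}{t}.
\]
Letting $N\to\infty$, we see that Theorem \ref{thm:main} follows from the estimate
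\begin{equation}\label{eq:goal}
\iint_G|\theta_tf|^2\,d\mu\,\frac{dt}{t}\lesssim\|f\|^2,
\end{equation}
with a constant independent of $N$ and $w$. From now on $N$ and $w$ are fixed.

\section{Comparison with dyadic averages}

This section makes no use of the test functions. We first record that, uniformly in $r>0$,
\begin{equation}\label{eq:schur}
K_r1\lesssim1\qquad\text{and}\qquad\|K_rg\|\lesssim\|g\|.
\end{equation}
Indeed, splitting into annuli gives
\[
K_r1(x)\lesssim\sum_{l\ge0}2^{-l\alpha}\,\frac{\mu(B(x,2^lr))}{(2^lr)^m}\lesssim1.
\]
Then $(K_rg)^2\lesssim K_r(|g|^2)$ by Cauchy--Schwarz, and the second bound follows by integrating and using the symmetry of $k_r$. By \eqref{eq:size}, we also get that $|\theta_t1|\lesssim1$ and that each $\theta_t$ is bounded on $L^2(\mu)$.

\begin{prop}\label{prop:main}
For every $g\in L^2(\mu)$,
\[
\sum_{R\in\D}\iint_{W_R\cap G}\big|\theta_tg-\langle g\rangle_R\,\theta_t1\big|^2\,d\mu\,\frac{dt}{t}\lesssim\|g\|^2.
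\]
\end{prop}

\begin{proof}
Let $E_ig(x)=\langle g\rangle_{Q_i(x)}$, and define
\[
d_N=E_Ng,\qquad d_i=E_ig-E_{i+1}g\quad(i<N).
\]
These are the ordinary martingale differences, so $g=\sum_{i\le N}d_i$ in $L^2(\mu)$ and $\sum_{i\le N}\|d_i\|^2=\|g\|^2$. Each $d_i$ is constant on the cubes of $\D_i$. If $i<N$, it has integral zero over each cube of $\D_{i+1}$.

Fix $j\le N$ and $t\in(2^{j-1},2^j]$. Since $E_jg=\sum_{i=j}^Nd_i$, we have in $L^2(\mu)$ that
\begin{equation}\label{eq:split}
\theta_tg-E_jg\cdot\theta_t1=\sum_{i<j}\theta_td_i+\sum_{i=j}^N\big(\theta_td_i-d_i\,\theta_t1\big).
\end{equation}

\smallskip
\noindent\emph{The case $i<j$.} We claim that
\begin{equation}\label{eq:small}
|\theta_td_i(x)|\lesssim2^{-\alpha(j-i)}K_td_i(x).
\end{equation}
If $\sqrt n\,2^i\ge t/2$, then $2^{j-i}\le4\sqrt n$, and this follows from \eqref{eq:size}. Otherwise $|y-c_P|\le\sqrt n\,2^i<t/2$ for $y\in P\in\D_{i+1}$, and \eqref{eq:small} follows by applying \eqref{eq:hol} in the identity
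\[
\theta_td_i(x)=\sum_{P\in\D_{i+1}}\int_P\big[s_t(x,y)-s_t(x,c_P)\big]d_i(y)\,d\mu(y).
\]

\smallskip
\noindent\emph{The case $i\ge j$.} Let $(x,t)\in G$ and put $r=\sqrt{2^it}$. If $|x-y|<\eps r$, then $y\in Q_i(x)$ by the definition of $G$, and so $d_i(y)=d_i(x)$. For the remaining $y$ we use that
\begin{equation}\label{eq:tail}
k_t(x,y)\lesssim(t/r)^\alpha k_r(x,y)\qquad\text{if }|x-y|\ge\eps r,
\end{equation}
which holds because then $r+|x-y|\lesssim|x-y|$. As $t/r\le2^{-(i-j)/2}$, we obtain
\begin{equation}\label{eq:large}
\begin{split}
|\theta_td_i(x)-d_i(x)\theta_t1(x)|
&=\Big|\int_{|x-y|\ge\eps r}s_t(x,y)\big[d_i(y)-d_i(x)\big]\,d\mu(y)\Big|\\
&\lesssim2^{-\alpha(i-j)/2}\big(K_rd_i(x)+|d_i(x)|\big).
\end{split}
\end{equation}

\smallskip
Now insert \eqref{eq:small} and \eqref{eq:large} into \eqref{eq:split}, and take $L^2(\mu)$ norms using \eqref{eq:schur}. This gives
\begin{align*}
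\int_{\{x:\,(x,t)\in G\}}|\theta_tg-E_jg\cdot\theta_t1|^2\,d\mu
&\lesssim\Big(\sum_{i\le N}2^{-\alpha|i-j|/2}\|d_i\|\Big)^2\\
&\lesssim\sum_{i\le N}2^{-\alpha|i-j|/2}\|d_i\|^2.
\end{align*}
Integrating over $t\in(2^{j-1},2^j]$ against $dt/t$ and summing over $j$ proves the proposition.
\end{proof}

\section{The paraproduct}

For $R\in\D$ set
\[
a_R=\iint_{W_R\cap G}|\theta_t1|^2\,d\mu\,\frac{dt}{t}.
\]
All cubes in this section belong to $\D$. We use Proposition \ref{prop:main} twice. With $g=f$ it gives
\begin{equation}\label{eq:f}
\iint_G|\theta_tf|^2\,d\mu\,\frac{dt}{t}\lesssim\|f\|^2+\sum_{R}|\langle f\rangle_R|^2a_R.
\end{equation}
With $g=b_Q$, keeping only the cubes $R\subset Q$ and using hypotheses (3) and (4), it gives
\begin{equation}\label{eq:b}
\sum_{R\subset Q}|\langle b_Q\rangle_R|^2a_R
\lesssim\|b_Q\|^2+\int_0^{\ell(Q)}\int_Q|\theta_tb_Q|^2\,d\mu\,\frac{dt}{t}\lesssim\mu(Q).
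\end{equation}

\begin{lem}\label{lem:car}
For every $Q\in\D$ we have $\sum_{R\subset Q}a_R\lesssim\mu(Q)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the least constant such that $\sum_{R\subset Q}a_R\le\Lambda\mu(Q)$ for all $Q\in\D$. It is finite, because $|\theta_t1|\lesssim1$ and $2^{-N}<t\le2^N$ on $G$.

Fix $Q$ with $\mu(Q)>0$. Let $\mathcal F$ be the family of maximal cubes $F\subset Q$ with $|\langle b_Q\rangle_F|<1/2$, and let $U=Q\setminus\bigcup_{F\in\mathcal F}F$. By hypotheses (2) and (3),
\[
\mu(Q)\le\sum_{F\in\mathcal F}\Big|\int_Fb_Q\,d\mu\Big|+\int_U|b_Q|\,d\mu
\le\frac12\mu(Q)+\big(A\mu(Q)\mu(U)\big)^{1/2},
\]
so $\mu(U)\ge\mu(Q)/(4A)$. Every cube $R\subset Q$ either has $|\langle b_Q\rangle_R|\ge1/2$ or lies in some $F\in\mathcal F$. Therefore, by \eqref{eq:b},
\begin{align*}
\sum_{R\subset Q}a_R
&\le4\sum_{R\subset Q}|\langle b_Q\rangle_R|^2a_R+\Lambda\sum_{F\in\mathcal F}\mu(F)\\
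&\le C\mu(Q)+\Lambda\Big(1-\frac1{4A}\Big)\mu(Q),
\end{align*}
where $C\lesssim1$. Thus $\Lambda\le C+\Lambda(1-\frac1{4A})$, that is, $\Lambda\le4AC$.
\end{proof}

\subsection*{End of the proof}
What remains is the usual Carleson embedding. Let $Mf=\sup_{i\le N}|E_if|$, so that $\|Mf\|\le2\|f\|$ by Doob's inequality. For $\tau>0$, the maximal cubes $R$ with $|\langle f\rangle_R|>\tau$ partition the set $\{Mf>\tau\}$. Applying Lemma \ref{lem:car} to each of them, we get
\begin{align*}
\sum_R|\langle f\rangle_R|^2a_R
&=\int_0^\infty2\tau\sum_{R:\,|\langle f\rangle_R|>\tau}a_R\,d\tau\\
&\lesssim\int_0^\infty2\tau\,\mu(\{Mf>\tau\})\,d\tau=\|Mf\|^2\le4\|f\|^2.
\end{align*}
Together with \eqref{eq:f} this proves \eqref{eq:goal}, and hence Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:upper}
Suppose only that $\mu(B(x,r))\le\lambda(x,r)$, where $\lambda>0$ is non-decreasing in $r$ and $\lambda(x,2r)\lesssim\lambda(x,r)$. Assume \eqref{eq:size} and \eqref{eq:hol} with
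\[
k_t(x,y)=\frac{t^\alpha}{t^\alpha\lambda(x,t)+|x-y|^\alpha\lambda(x,|x-y|)}.
\]
Then Theorem \ref{thm:main} still holds. The growth of $\mu$ and the form of $k_t$ entered the proof only through \eqref{eq:schur} and \eqref{eq:tail}, so it is enough to check these.

Splitting into annuli gives $K_rg\lesssim M_\mu g$, where $M_\mu$ is the centred Hardy--Littlewood maximal operator of $\mu$. This operator is bounded on $L^2(\mu)$ for every Radon measure on $\R^n$, with a bound depending only on $n$ \cite[Theorem 2.19]{Ma}, and \eqref{eq:schur} follows. If $|x-y|\ge\eps r$, then $r^\alpha\lambda(x,r)\lesssim|x-y|^\alpha\lambda(x,|x-y|)$. So the denominator of $k_r(x,y)$ is at most a constant times that of $k_t(x,y)$, which is \eqref{eq:tail}.
\end{rem}

\end{document}
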